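\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gtwo}{\ensuremath{\textup{G}_2}}
\newcommand{\spins}{\ensuremath{\textup{Spin}(7)}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\hs}{{\ast}}
\newcommand{\cone}{\textup{C}}

\begin{document}

\title[A short construction of ALC Spin$(7)$--metrics]{A short construction of ALC Spin$(7)$--metrics from asymptotically conical G$_2$--orbifolds}
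\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Foscolo's theorem that a Seifert circle bundle over an asymptotically conical $\gtwo$--orbifold carries, under a cohomological condition, complete ALC $\spins$--metrics which collapse to the base with bounded curvature.

We prescribe the connection and the length of the fibres as pointwise functions of the $3$-form on the base. The $\spins$ equations then become a small perturbation of the Hodge system for a single $3$-form, and one contraction solves them. The linear theory reduces to a weighted Hodge decomposition, which we prove directly from interior elliptic estimates.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a new proof of the main theorem of Foscolo \cite{Foscolo}. That theorem produces complete $\spins$--metrics on a smooth $8$-manifold $M$ which fibres in circles over an asymptotically conical (AC) $\gtwo$--orbifold $B$. The metrics are asymptotically locally conical (ALC): at infinity they are modelled on a bundle of circles of constant length over a cone. The singular set of $B$ may be non-compact.

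\begin{mtheorem}[Foscolo]\label{thm:Main}
Let $B$ be the quotient of a smooth $8$-manifold $M$ by a circle action with finite stabilisers. Let $\varphi_0$ be a torsion-free $\gtwo$--structure on $B$ whose metric $g_0$ is AC, and suppose that
\[
c_1^{orb}(M)\cup[\varphi_0]=0\in H^5_{orb}(B;\R).
\]
Then $M$ carries complete circle-invariant ALC $\spins$--metrics $g_\epsilon$, $0<\epsilon<\epsilon_0$, which collapse to $(B,g_0)$ with bounded curvature as $\epsilon\to0$. If $c_1^{orb}(M)\neq0$ in $H^2_{orb}(B;\R)$, the holonomy group of $g_\epsilon$ is exactly $\spins$.
\end{mtheorem}

Theorem \ref{thm:Precise} is a quantitative version. It contains the precise statement given at the end of \cite[\S 3.2]{Foscolo}. That statement is made under the standing assumption that the real Chern class is non-zero on the link of the asymptotic cone, which implies our hypothesis for full holonomy.

\subsubsection*{Earlier work}

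Foscolo--Haskins--Nordstr\"om \cite{FHN} introduced this kind of construction for $\gtwo$--metrics on circle bundles over AC Calabi--Yau $3$-folds. Foscolo proved Theorem \ref{thm:Main} and applied it to orbifolds built from self-dual Einstein $4$-orbifolds, obtaining infinitely many complete $\spins$--manifolds; we do not revisit those examples. Cavalleri \cite{Cavalleri} treated $2$-torus bundles and shortened the nonlinear part of \cite{FHN}, while relying on its linear theory. Circle quotients of $\spins$--structures are studied further in \cite{Fowdar}, and a Fredholm theory on ALC spaces is developed in \cite{FHN:ALC}.

The proof in \cite{Foscolo} has three unknowns: a closed $3$-form on $B$, a connection, and a function giving the length of the fibres. Its linear part uses Fredholm and index theory on AC orbifolds, a computation of their weighted $L^2$--cohomology, and eigenvalue bounds on the link. These yield mapping properties of the Dirac operator and of the Laplacian on $2$-forms, and then a normal form for exact $5$-forms. With these tools the connection is normalised, an approximate solution is built, and the error is corrected. The holonomy is determined with the help of orbifold versions of the theorems of Myers, Obata and Cheeger--Gromoll. From this list we retain only the fact that $d+d^\ast$ has finite-dimensional kernel and closed range for generic weights.

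\subsubsection*{Reduction to a nonlinear Hodge system}

Fix a connection $\theta$ with curvature $F$, let $\Theta(\varphi)$ be the $4$-form dual to a $\gtwo$--structure $\varphi$, and put $\psi_0=\Theta(\varphi_0)$. As in \cite{Foscolo}, we look for a closed form of the shape
\[
\Phi=(\epsilon\theta+\eta)\wedge(\varphi_0+\rho)+(1+f)\,\Theta(\varphi_0+\rho),
\]
where $f$, $\eta$ and $\rho$ are forms on $B$ of degrees $0$, $1$ and $3$. The derivative of $\Theta$ in the direction $\rho$ differs from $-\hs\rho$ by a multiple of $\psi_0$ and the product of a $1$-form with $\varphi_0$. These are exactly the terms that $f$ and $\eta$ contribute to first order. Our main observation is that $f$ and $\eta$ need not be found by solving differential equations: we \emph{define} them as the pointwise linear functions of $\rho$ which cancel this difference. The equation $d\Phi=0$ becomes
\[
d\rho=0,\qquad d\hs\rho=dQ(\rho)+\epsilon F\wedge(\varphi_0+\rho),
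\]
where $Q$ vanishes to second order. Following \cite{Foscolo} we take $\rho=d\sigma$, so that the topological hypothesis makes the right-hand side exact. The system can then be solved by iteration from $\sigma=0$.

The choice of $f$ and $\eta$ says that the first variation of $\Phi$ is the anti-self-dual form $\epsilon\theta\wedge\rho-\hs\rho$. It is thus a circle-invariant variant of Joyce's parametrisation of $\spins$--structures by anti-self-dual $4$-forms \cite[\S 10.5 and Chapter 13]{Joyce}, which Lehmann \cite{Lehmann} also uses on AC $\spins$--manifolds. In our variant the nonlinear term lives on $B$ and does not depend on $\epsilon$.

\subsubsection*{Linear analysis and holonomy}

To run the iteration we must solve $d\hs d\sigma=du$ for $4$-forms $u=O(r^{-1})$. This is a Hodge decomposition, and it does not involve special holonomy. For smooth AC manifolds such decompositions are known consequences of Lockhart--McOwen theory \cite{LM}; see Karigiannis--Lotay \cite[\S 4]{KL}. We include a complete proof for orbifolds, based on the classical energy identity for $\partial_t+A$ on a cylinder (compare \cite[Chapter 3]{Donaldson}). We never need to know which weights are exceptional or what the cokernel is.

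For the holonomy we use Bryant's criterion, as \cite{Foscolo} does. The curvature of $g_\epsilon$ converges to that of $g_0$, and this leaves room for only one parallel $1$-form up to scale. Such a form would be a flat connection on $M\to B$.

\subsubsection*{Plan of the paper}
Section \ref{sec:AC} proves the linear results. Section \ref{sec:Spin7} derives the nonlinear Hodge system, solves it, and deduces Theorem \ref{thm:Main}. No result of \cite{Foscolo} is used.

\section{Hodge theory on asymptotically conical orbifolds}\label{sec:AC}

In this section we fix notation and prove the two linear statements needed later, Proposition \ref{prop:Hodge} and Lemma \ref{lem:Primitive}. No curvature assumption is made.

\subsection{Seifert circle bundles with a conical end}

Let $S^1=\R/2\pi\Z$ act effectively and with finite stabilisers on a connected $8$-manifold $M$, with generator $\xi$. We call $\pi\colon M\to B=M/S^1$ a \emph{Seifert circle bundle}. By the slice theorem $M$ is covered by open sets $(U\times S^1)/\Gamma$, where $U$ is the unit ball in $\R^7$ and $\Gamma$ is finite. The maps $U\to U/\Gamma$ are the charts of the orbifold $B$. A tensor on $B$ is a compatible collection of $\Gamma$--invariant tensors on the charts, and all local statements about $B$ refer to charts.

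Forms on $B$ are the same as invariant forms on $M$ annihilated by contraction with $\xi$, and we omit $\pi^\ast$ from the notation. Their cohomology $H^\bullet(B)$ is the real orbifold cohomology of $B$. A \emph{connection} is an invariant $1$-form $\theta$ with $\theta(\xi)=1$. Its curvature $d\theta$ is a form on $B$ which represents $c_1^{orb}(M)$ up to a universal non-zero factor; see \cite[Chapter 4]{BG}.

\begin{definition}\label{def:AC}
A complete metric $g_0$ on $B$ is \emph{AC with rate $\nu<0$} if the complement of a compact set is identified with $(R,\infty)\times\Sigma$, for a closed Riemannian orbifold $(\Sigma,g_\Sigma)$, in such a way that
\[
|\nabla^k(g_0-g_\cone)|=O(r^{\nu-k})\quad\text{for all }k\geq0,\qquad g_\cone=dr^2+r^2g_\Sigma.
\]
Norms and derivatives here are those of $g_\cone$.
\end{definition}

From now on $g_0$ is AC. Enlarging $R$, we extend $r$ to a smooth proper function $r\geq1$ on $B$. Parallel transport along the rays identifies the end of $M$ equivariantly with $(R,\infty)\times N$, where $N/S^1=\Sigma$. We fix such an identification, an arbitrary connection $\theta_\infty$ on $N$, and a connection $\theta$ on $M$ which equals $\theta_\infty$ for large $r$. We write $F=d\theta$.

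\begin{definition}\label{def:ALC}
A metric $g$ on $M$ is \emph{ALC with rate $\mu<0$} if, for some $\epsilon>0$,
\[
|\nabla^k(g-g_{\infty})|=O(r^{\mu-k})\quad\text{for all }k\geq0,\qquad g_{\infty}=g_\cone+\epsilon^2\theta_\infty^2.
\]
Norms and derivatives here are those of $g_\infty$.
\end{definition}

\subsection{Weighted spaces}\label{sec:Spaces}

Cover $[1,2]\times\Sigma$ by finitely many charts of the cone. Their dilates by $T=2^m$, for large $m$, cover the end of $B$. Cover the rest of $B$ by finitely many charts, to which we assign $T=1$. We arrange that the charts extend past the closure of $U$ and that the half-size balls $U'\subset U$ still cover. This cover has bounded multiplicity and involves only finitely many groups $\Gamma$. On each chart $r$ is uniformly comparable to $T$, and the coefficients of $T^{-2}g_0$ and of its inverse are uniformly bounded with all derivatives.

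In each chart choose a $g_0$--orthonormal frame at the origin and extend it by parallel transport along coordinate rays. Tensors thereby become vector-valued functions on $U$. Fix $\alpha\in(0,1)$ and set
\begin{gather*}
\|w\|_{C^{k,\alpha}_\lambda}=\sup_{\text{charts}}T^{-\lambda}\|w\|_{C^{k,\alpha}(U)},\qquad
\|w\|^2_{L^2_\lambda}=\int_B r^{-2\lambda-7}|w|^2,\\
\|w\|^2_{L^2_{1,\lambda}}=\|w\|^2_{L^2_\lambda}+\|\nabla w\|^2_{L^2_{\lambda-1}}.
\end{gather*}
The corresponding spaces consist of all tensors of finite norm. Thus $C^\infty_\lambda=\bigcap_kC^{k,\alpha}_\lambda$ is the space of tensors with $|\nabla^kw|=O(r^{\lambda-k})$ for all $k$. For instance $F\in C^\infty_{-2}$, since on the end it is pulled back from $\Sigma$.

The following facts are immediate. Weights add under products in the H\"older spaces. If $\lambda'<\lambda$ then $C^{k,\alpha}_{\lambda'}$ embeds in $C^{k,\alpha}_\lambda$ and in $L^2_\lambda$. The unweighted $L^2$ pairing identifies the dual of $L^2_\lambda$ with $L^2_{-7-\lambda}$. Smooth compactly supported tensors are dense in $L^2_{1,\lambda}$.

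We use the interior estimates for a first-order elliptic system $L$ on $U$; see \cite{DN} and \cite[Chapter 6]{Morrey}. If $w$ is of class $C^{1,\alpha}$, and $Lw$ and the coefficients of $L$ are of class $C^{k,\alpha}$, then
\begin{equation}\label{eq:Schauder}
\|w\|_{C^{k+1,\alpha}(U')}\leq C\big(\|Lw\|_{C^{k,\alpha}(U)}+\|w\|_{L^2(U)}\big).
\end{equation}
The constant depends on $L$ only through the ellipticity constant and the bounds on the coefficients. When the coefficients are smooth it suffices that $w\in L^2$, and there is a similar bound for $\|w\|_{L^2_1(U')}$ by $\|Lw\|_{L^2(U)}+\|w\|_{L^2(U)}$.

Let $D=d+d^\ast$, acting on forms of mixed degree on $B$. The interior estimates apply to $TD$ uniformly in all our charts. Summing, or taking the supremum, gives
\begin{align}
\|w\|_{L^2_{1,\lambda}}&\leq C\big(\|Dw\|_{L^2_{\lambda-1}}+\|w\|_{L^2_\lambda}\big),\label{eq:L2}\\
\|w\|_{C^{k+1,\alpha}_\lambda}&\leq C\big(\|Dw\|_{C^{k,\alpha}_{\lambda-1}}+\|w\|_{L^2_\lambda}\big)\label{eq:Holder}
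\end{align}
whenever the right-hand side is finite. Likewise, the $L^2$ elliptic estimate on $\Sigma$, and Rellich's theorem on $\Sigma$ and on compact subsets of $B$, follow by working in finitely many charts.

\subsection{The operator $d+d^\ast$}

On the cone put $t=\log r$ and denote $\partial_t$ by a dot. Write a $k$-form as
\[
w=r^{k-1}dr\wedge a+r^kb,
\]
where $a$ and $b$ are $t$--dependent forms on $\Sigma$, and identify $w$ with $(a,b)$. Then $|w|^2=|a|_\Sigma^2+|b|_\Sigma^2$, and for the cone metric
\begin{equation}\label{eq:Cone}
r\,dw=\big(\dot b+kb-d_\Sigma a,\ d_\Sigma b\big),\qquad
r\,d^\ast w=\big(-d_\Sigma^\ast a,\ -\dot a-(7-k)a+d^\ast_\Sigma b\big).
\end{equation}
The first formula is a direct computation. The second is its adjoint for the volume form $r^7dt\wedge\mathrm{vol}_\Sigma$.

We also recall Peetre's lemma. Suppose $L$ is a bounded operator between Banach spaces and $\|x\|\leq C(\|Lx\|+\|Jx\|)$ with $J$ compact. Then $L$ has finite-dimensional kernel and closed range. In particular $L$ is bounded below if it is injective.

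\begin{lemma}\label{lem:Closed}
For all $\lambda$ outside a countable set $\mathcal D\subset\R$, the operator $D\colon L^2_{1,\lambda}\to L^2_{\lambda-1}$ has finite-dimensional kernel and closed range.
\end{lemma}

\begin{proof}
Let $P$ multiply a form on $\Sigma$ by its degree, and let $D_\cone$ and $D_\Sigma$ be the operators $d+d^\ast$ of the cone and of $\Sigma$. By \eqref{eq:Cone},
\[
|rD_\cone w|=|\dot w+Aw|,\qquad
A=\begin{pmatrix}6-P&-D_\Sigma\\-D_\Sigma&P\end{pmatrix}.
\]
The operator $A$ is symmetric and elliptic on $\Sigma$. Its eigenspaces are mutually orthogonal in a separable Hilbert space, so $\mathcal D=\{\lambda:\ker(A+\lambda)\neq0\}$ is countable. For $\lambda\notin\mathcal D$, the elliptic estimate, Rellich's theorem and Peetre's lemma give
\[
\|z\|_{L^2_1(\Sigma)}\leq C\|(A+\lambda)z\|_{L^2(\Sigma)}.
\]

Let $w=r^\lambda z$ be smooth and compactly supported on the cone. With norms taken in $g_\cone$,
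\[
\|D_\cone w\|^2_{L^2_{\lambda-1}}
=\int_{\R\times\Sigma}|\dot z+(A+\lambda)z|^2
=\int_{\R\times\Sigma}\big(|\dot z|^2+|(A+\lambda)z|^2\big)
\geq C^{-1}\|w\|^2_{L^2_{1,\lambda}},
\]
because the cross term is the $t$--derivative of $\langle z,(A+\lambda)z\rangle_{L^2(\Sigma)}$. On the end of $B$ we have $|(D-D_\cone)w|\leq Cr^\nu(|\nabla w|+r^{-1}|w|)$. Since $\nu<0$, this error can be absorbed if $w$ is supported in $\{r>R_1\}$ with $R_1$ large. For such $w$ we obtain $\|w\|_{L^2_{1,\lambda}}\leq C\|Dw\|_{L^2_{\lambda-1}}$.

Now let $w$ be any smooth compactly supported form on $B$. Apply the last inequality to $\chi w$, where $\chi$ is supported in $\{r>R_1\}$ and equals $1$ outside a compact set $K$. Together with \eqref{eq:L2} this gives
\[
\|w\|_{L^2_{1,\lambda}}\leq C\big(\|Dw\|_{L^2_{\lambda-1}}+\|w\|_{L^2(K)}\big).
\]
By density this holds on $L^2_{1,\lambda}$. Rellich's theorem and Peetre's lemma finish the proof.
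\end{proof}

\begin{prop}\label{prop:Hodge}
For every $\delta>0$ there is a bounded linear map
\[
\mathcal S\colon C^{1,\alpha}_{-1}\Omega^4(B)\longrightarrow C^{2,\alpha}_\delta\Omega^2(B)
\]
such that $d\hs d\,\mathcal Su=du$ for all $u$.
\end{prop}

\begin{proof}
Decreasing $\delta$ only strengthens the statement, so we may assume $\delta,\,-6-\delta\notin\mathcal D$. Let $\mathcal H$ be the space of weak solutions of $Dv=0$ in $L^2_{-6-\delta}$. It is finite-dimensional by \eqref{eq:L2} and Lemma \ref{lem:Closed}, and it lies in $C^\infty_{-6-\delta}\subset L^2$ by \eqref{eq:Holder}. If $v\in\mathcal H$ then $d^\ast dv=d^\ast Dv=0$. Integration by parts over $\{r\leq T\}$, with boundary term $O(T^{-7})$, gives $dv=0$. Hence $d^\ast v=0$.

Let $h_1,\dots,h_n$ be an $L^2$--orthonormal basis of $\mathcal H$. Given $u$, we have $\hs u\in L^2_{\delta-1}$, and the dual of this space is $L^2_{-6-\delta}$. So we may set $v=\sum_i\langle\hs u,h_i\rangle_{L^2}\,h_i$, and $\hs u-v$ pairs to zero with $\mathcal H$. The range of $D\colon L^2_{1,\delta}\to L^2_{\delta-1}$ is closed, and its annihilator is $\mathcal H$. Therefore
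\[
\hs u=Dw+v
\]
for a unique $w\in L^2_{1,\delta}$ orthogonal in that space to $\ker D$. This $w$ depends linearly and boundedly on $u$, and \eqref{eq:Holder} gives $\|w\|_{C^{2,\alpha}_\delta}\leq C\|u\|_{C^{1,\alpha}_{-1}}$.

With subscripts denoting degrees, $\hs u=dw_2+d^\ast w_4+v_3$. The last two terms are coclosed, so applying $d\hs$ gives $du=d\hs dw_2$. Put $\mathcal Su=w_2$.
\end{proof}

The topological hypothesis will enter through the following radial integration.

\begin{lemma}\label{lem:Primitive}
Every exact $5$-form $\tau\in C^\infty_{-2}$ on $B$ has a primitive $\beta\in C^\infty_{-1}$.
\end{lemma}

\begin{proof}
Let $\beta'$ be any smooth primitive. On the end regard $\partial_r\lrcorner\beta'$ as a family of $3$-forms on $\Sigma$, and put
\[
\beta=\beta'-d\Big(\chi\int_{R+1}^r\partial_r\lrcorner\beta'\Big),
\]
where $\chi$ is supported in $\{r>R\}$ and equals $1$ for $r\geq R+1$. Then $d\beta=\tau$, and for large $r$ the form $\beta$ has no $dr$ component. Write $\beta=(0,b)$ and $\tau=(a,b')$ there. By \eqref{eq:Cone} we have $\partial_r(r^4b)=r^4a$.

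All derivatives of $a$ in $t$ and along $\Sigma$ are $O(r^{-2})$. Integration shows that $b$ and its derivatives along $\Sigma$ are $O(r^{-1})$. The equation $\dot b=ra-4b$ gives the same bound for the remaining derivatives.
\end{proof}

\section{Collapsed Spin$(7)$--metrics on Seifert circle bundles}\label{sec:Spin7}

In this section we prove Theorem \ref{thm:Main}. Section \ref{sec:G2} recalls some standard facts and proves a lemma which is used only to determine the holonomy. The construction is in Section \ref{sec:Construction}.

\subsection{The base $\gtwo$--orbifold}\label{sec:G2}

We follow the conventions of \cite[Chapter 10]{Joyce}. The positive $3$-forms on $\R^7$ are an open set. Each positive form $\varphi$ determines, smoothly and equivariantly, a metric $g_\varphi$ and a $4$-form $\Theta(\varphi)=\hs_\varphi\varphi$. For $\ell>0$ we have $g_{\ell^3\varphi}=\ell^2g_\varphi$ and $\Theta(\ell^3\varphi)=\ell^4\Theta(\varphi)$.

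Let $\pi_1,\pi_7,\pi_{27}$ be the projections of the $\gtwo$--invariant splitting $\Lambda^3=\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}$. The map $(f,\eta)\mapsto f\,\Theta(\varphi)+\eta\wedge\varphi$ is an isomorphism from $\R\oplus\Lambda^1$ onto $\hs(\Lambda^3_1\oplus\Lambda^3_7)$. By \cite[Proposition 10.3.5]{Joyce}, the derivative of $\Theta$ at $\varphi$ is
\begin{equation}\label{eq:Theta}
\rho\longmapsto\hs\big(\tfrac43\pi_1\rho+\pi_7\rho-\pi_{27}\rho\big)
=-\hs\rho+\hs\big(\tfrac73\pi_1\rho+2\pi_7\rho\big).
\end{equation}
On $\R\oplus\R^7$ the form $e^0\wedge\varphi+\Theta(\varphi)$ defines a $\spins$--structure with metric $(e^0)^2+g_\varphi$.

A $\gtwo$--structure is torsion-free if $d\varphi=0=d\Theta(\varphi)$, and a $\spins$--structure $\Phi$ is torsion-free if $d\Phi=0$. The defining form is then parallel and the metric is Ricci-flat. We use \emph{Bryant's criterion} \cite[Lemmas 1 and 2]{Bryant}, which concerns torsion-free structures on simply connected manifolds. In dimension $7$ the holonomy is all of $\gtwo$ if and only if there is no non-zero parallel $1$-form. In dimension $8$ it is all of $\spins$ if and only if there is no non-zero parallel $1$-form or $2$-form.

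From now on the AC metric $g_0$ is induced by a torsion-free $\gtwo$--structure $\varphi_0$, and $\psi_0=\Theta(\varphi_0)$. Hodge stars and projections refer to $\varphi_0$. Since $\varphi_0$ is parallel, we can and do take the frames of Section \ref{sec:Spaces} to be $\gtwo$--frames.

By the \emph{curvature operators} of a metric at a point we mean the endomorphisms $(\nabla^j\Rm)(X_1,\dots,X_{j+2})$ of the tangent space, for $j\geq0$. They annihilate every parallel tensor. Ricci-flat metrics are real-analytic \cite{DK}, so their curvature operators at any one point span the holonomy algebra \cite[\S II.10 and \S III.9]{KN}. The next lemma is therefore immediate if $g_0$ is assumed to have holonomy exactly $\gtwo$. It is akin to Gallot's theorem that reducible cones are flat \cite{Gallot}.

\begin{lemma}\label{lem:Irreducible}
If $H^2(B)\neq0$, then the curvature operators of $g_0$ span $\mathfrak g_2$ at some point.
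\end{lemma}

\begin{proof}
Suppose they do so nowhere, and let $E\subset TB$ be their common kernel. In each chart $E$ is spanned by the parallel vector fields, so $E\neq0$ by Bryant's criterion. A geodesic which starts tangent to $E$ is, in every chart it meets, a flow line of a parallel vector field. Such fields are Killing, so $|\Rm|$ is constant along the geodesic.

For large $r$ we have $\nabla^2(r^2)\geq g_0$. At a point $p$ of this region choose a unit vector $X\in E_p$ with $dr(X)\geq0$. By convexity, $r\to\infty$ along the geodesic with initial velocity $X$. As $|\Rm|=O(r^{-2})$, the curvature vanishes at $p$. By analyticity $B$ is flat.

A complete flat orbifold is a quotient $\R^7/\Gamma$ by a discrete group of isometries \cite[\S 13.3]{Ratcliffe}. Here $\Gamma$ is finite, because $B$ has Euclidean volume growth. Averaging primitives over $\Gamma$ gives $H^2(B)=0$, a contradiction.
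\end{proof}

\subsection{Circle-invariant $\spins$--structures}\label{sec:Construction}

\subsubsection*{The ansatz}

The following pointwise lemma removes the connection and the fibre length from the list of unknowns.

\begin{lemma}\label{lem:Ansatz}
There are $\gtwo$--equivariant linear maps $f\colon\Lambda^3\to\R$ and $\eta\colon\Lambda^3\to\Lambda^1$, and a smooth $\gtwo$--equivariant map $Q$ from a ball $\{|\rho|\leq c\}\subset\Lambda^3$ to $\Lambda^4$ with $Q(0)=0$ and $Q'(0)=0$, with the following property. For every $\epsilon>0$ and every smooth $3$-form $\rho$ on $B$ with $|\rho|\leq c$, the form
\begin{equation}\label{eq:Phi}
\Phi=\epsilon\theta\wedge(\varphi_0+\rho)+\psi_0-\hs\rho+Q(\rho)
\end{equation}
is a circle-invariant $\spins$--structure on $M$. Its metric is
\begin{equation}\label{eq:Metric}
\big(1+f(\rho)\big)^{1/2}\,g_{\varphi_0+\rho}+\big(1+f(\rho)\big)^{-3/2}\big(\epsilon\theta+\eta(\rho)\big)^2,
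\end{equation}
and it is torsion-free if and only if
\begin{equation}\label{eq:System}
d\rho=0,\qquad d\hs\rho=dQ(\rho)+\epsilon F\wedge(\varphi_0+\rho).
\end{equation}
\end{lemma}

\begin{proof}
Define $f=f(\rho)$ and $\eta=\eta(\rho)$ by
\[
f\psi_0+\eta\wedge\varphi_0=-\hs\big(\tfrac73\pi_1\rho+2\pi_7\rho\big).
\]
Choose $c$ so that $\varphi=\varphi_0+\rho$ is positive and $|f|\leq\frac12$ when $|\rho|\leq c$. Define $Q$ by
\[
(1+f)\,\Theta(\varphi)+\eta\wedge\varphi=\psi_0-\hs\rho+Q(\rho).
\]
By \eqref{eq:Theta}, $Q$ vanishes to second order at $0$. With $\ell=(1+f)^{1/4}$ and $e^0=\ell^{-3}(\epsilon\theta+\eta)$ we have
\[
\Phi=(\epsilon\theta+\eta)\wedge\varphi+(1+f)\,\Theta(\varphi)=e^0\wedge\ell^3\varphi+\Theta(\ell^3\varphi).
\]
Since $e^0(\xi)\neq0$, this is a $\spins$--structure with metric $(e^0)^2+\ell^2g_\varphi$, which is \eqref{eq:Metric}. Finally, \eqref{eq:Phi} gives
\[
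d\Phi=-\epsilon\theta\wedge d\rho+\big(\epsilon F\wedge(\varphi_0+\rho)-d\hs\rho+dQ(\rho)\big).
\]
The bracket is a form on $B$, so $d\Phi=0$ is equivalent to \eqref{eq:System}.
\end{proof}

\subsubsection*{The nonlinear Hodge system}

\begin{prop}\label{prop:Solution}
Suppose that $[F\wedge\varphi_0]=0\in H^5(B)$, and fix $\delta\in(0,\frac12]$. There are constants $\epsilon_0>0$ and $C_k$ such that, for every $\epsilon\in(0,\epsilon_0)$, the system \eqref{eq:System} has a smooth solution $\rho$ with $|\rho|\leq c$ and
\begin{equation}\label{eq:rho}
\|\rho\|_{C^{k,\alpha}_{\delta-1}}\leq C_k\,\epsilon\qquad\text{for all }k\geq1.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:Primitive} we have $F\wedge\varphi_0=d\beta$ with $\beta\in C^\infty_{-1}$. For small $\sigma\in C^{2,\alpha}_\delta\Omega^2(B)$ set
\[
\mathcal T_\epsilon(\sigma)=\mathcal S\big(\epsilon\beta+\epsilon F\wedge\sigma+Q(d\sigma)\big).
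\]
If $\sigma=\mathcal T_\epsilon(\sigma)$, then $\rho=d\sigma$ solves \eqref{eq:System} by Proposition \ref{prop:Hodge}.

We check that $\mathcal T_\epsilon$ is well defined and contracts. Since $\delta-2\leq-1$, the map $\sigma\mapsto F\wedge\sigma$ is bounded into $C^{1,\alpha}_{-1}$. In all our frames $Q$ is the same smooth function, and it vanishes to second order. Hence
\[
Q(\rho)-Q(\rho')=\int_0^1q(\rho_s)(\rho_s,\rho-\rho')\,ds,\qquad\rho_s=s\rho+(1-s)\rho',
\]
where $q$ is a smooth function with values in bilinear maps. If $\rho$ and $\rho'$ are small in $C^{1,\alpha}_{\delta-1}$, then $q(\rho_s)$ is bounded in $C^{1,\alpha}_0$. As $2\delta-2\leq-1$, it follows that
\[
\|Q(\rho)-Q(\rho')\|_{C^{1,\alpha}_{-1}}
\leq C\big(\|\rho\|_{C^{1,\alpha}_{\delta-1}}+\|\rho'\|_{C^{1,\alpha}_{\delta-1}}\big)\|\rho-\rho'\|_{C^{1,\alpha}_{\delta-1}}.
\]
So, in the norm of $C^{2,\alpha}_\delta$ and with $C$ independent of $\epsilon$,
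\[
\|\mathcal T_\epsilon(0)\|\leq C\epsilon,\qquad
\|\mathcal T_\epsilon(\sigma)-\mathcal T_\epsilon(\sigma')\|\leq C\big(\epsilon+\|\sigma\|+\|\sigma'\|\big)\|\sigma-\sigma'\|.
\]
For small $\epsilon$ the map $\mathcal T_\epsilon$ has Lipschitz constant at most $\frac12$ on the closed ball of radius $2C\epsilon$, and therefore preserves that ball. Its fixed point gives a solution of \eqref{eq:System} which satisfies \eqref{eq:rho} for $k=1$.

It remains to bound the higher derivatives. For a form $w$ of mixed degree, with degree-$3$ part $w_3$, put
\[
Lw=Dw+\hs\sum_ie^i\wedge Q'(\rho)\nabla_{e_i}w_3.
\]
Since $Q$ is equivariant and $\varphi_0$ is parallel, \eqref{eq:System} gives
\[
L\rho=-\epsilon\,\hs\big(F\wedge(\varphi_0+\rho)\big).
\]
We have $|Q'(\rho)|\leq C\epsilon$. So after decreasing $\epsilon_0$ once, the operator $TL$ is uniformly elliptic in all our charts. Assume \eqref{eq:rho} for some $k$. Then the coefficients of $TL$ are uniformly bounded in $C^{k,\alpha}(U)$, and
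\[
\|TL\rho\|_{C^{k,\alpha}(U)}\leq C\epsilon T^{-1},\qquad\|\rho\|_{L^2(U)}\leq C\epsilon T^{\delta-1}.
\]
Now \eqref{eq:Schauder} gives \eqref{eq:rho} for $k+1$, with the same $\epsilon_0$.
\end{proof}

\subsubsection*{The metrics and their holonomy}

Write $\bar g_\epsilon=g_0+\epsilon^2\theta^2$. The following statement implies Theorem \ref{thm:Main}.

\begin{theorem}\label{thm:Precise}
Let $\pi\colon M^8\to B$ be a Seifert circle bundle, and let $\varphi_0$ be a torsion-free $\gtwo$--structure on $B$ whose metric $g_0$ is AC with rate $\nu$. Suppose that $[F\wedge\varphi_0]=0\in H^5(B)$, and fix $\delta\in(0,\frac12]$. Then there is $\epsilon_0>0$ such that for each $\epsilon\in(0,\epsilon_0)$ the manifold $M$ has a circle-invariant torsion-free $\spins$--structure $\Phi_\epsilon$ whose metric $g_\epsilon$ has the following properties. All constants are independent of $\epsilon$.
\begin{enumerate}
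\item With norms and derivatives taken in $\bar g_\epsilon$,
\[
|\nabla^k(g_\epsilon-\bar g_\epsilon)|\leq C_k\,\epsilon\,r^{\delta-1-k}\qquad\text{for all }k\geq0.
\]
Moreover, for every connection $\theta_0$ on $M$ and every $k$, the difference $g_\epsilon-(g_0+\epsilon^2\theta_0^2)$ tends to zero in $C^{k,\alpha}_{loc}$.
\item The metric $g_\epsilon$ is complete and ALC with rate $\max\{\nu,\delta-1\}$.
\item We have $|\Rm(g_\epsilon)|\leq Cr^{-2}$, and $(M,g_\epsilon)$ converges to $(B,g_0)$ in the pointed Gromov--Hausdorff sense as $\epsilon\to0$.
\item If $[F]\neq0\in H^2(B)$, then the holonomy group of $g_\epsilon$ is $\spins$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi_\epsilon$ be the form \eqref{eq:Phi} for the solution $\rho$ of Proposition \ref{prop:Solution}. It is torsion-free by Lemma \ref{lem:Ansatz}.

\emph{Estimates.} Use $(\epsilon\theta,d\pi)$ to identify $TM$ with the fixed bundle $V=\R\oplus\pi^\ast TB$. Then $\bar g_\epsilon$ becomes a fixed metric on $V$, and invariant tensors on $M$ become tuples of tensors on $B$. By \eqref{eq:Metric}, $g_\epsilon-\bar g_\epsilon$ is a fixed smooth function of $\rho$ which vanishes at $0$. So by \eqref{eq:rho} it is $O(\epsilon)$ in every $C^{k,\alpha}_{\delta-1}$.

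Let $\nabla^V$ be the sum of the trivial connection on $\R$ and the pull-back of the Levi-Civita connection of $g_0$. This is the adapted connection used in \cite{Foscolo}. It preserves $\bar g_\epsilon$, its curvature is $\Rm(g_0)$, and its torsion is $(\epsilon F,0)$. By the Koszul formula, the Levi-Civita connection of a metric $g$ differs from $\nabla^V$ by a tensor which is linear in $\nabla^Vg$ and $\epsilon F$, with coefficients depending smoothly on $g$. For $g=\bar g_\epsilon$ and $g=g_\epsilon$ this tensor is $O(\epsilon)$ in every $C^{k,\alpha}_{\delta-2}$. For the model $g_\infty$ on the end it lies in $C^\infty_{-1}$. Hence decay estimates for all derivatives of an invariant tensor may be checked with any of these connections.

This proves the estimate in (i). If $\theta_0=\theta+a$ is another connection, then $\epsilon^2\theta_0^2-\epsilon^2\theta^2=2\epsilon a\cdot\epsilon\theta+\epsilon^2a^2$ is $O(\epsilon)$ with all derivatives on compact sets, which completes (i). Part (ii) follows because $\bar g_\epsilon$ is complete and $\bar g_\epsilon-g_\infty=g_0-g_\cone$ for large $r$.

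The same comparison of connections gives, for every $j\geq0$,
\begin{equation}\label{eq:Curvature}
\big|\nabla^j_{g_\epsilon}\Rm(g_\epsilon)-\nabla^j_{g_0}\Rm(g_0)\big|\leq C_j\,\epsilon\,r^{\delta-3-j}
\end{equation}
as tensors on $V$. The curvature bound in (iii) follows. The ratio of $g_\epsilon$ to $\bar g_\epsilon$ is $1+O(\epsilon)$, and $\pi\colon(M,\bar g_\epsilon)\to(B,g_0)$ is a Riemannian submersion with fibres of length at most $2\pi\epsilon$. This proves the convergence in (iii).

\emph{Holonomy.} Suppose $[F]\neq0$. By Lemma \ref{lem:Irreducible} there are a point $x\in M$ and curvature operators $Y_1,\dots,Y_{14}$ of $g_0$ at $\pi(x)$ which span $\mathfrak g_2$. They act on $V_x=\R\oplus\R^7$. The subspace
\[
W=(\R^7)^\ast\oplus\Lambda^2V_x^\ast\subset V_x^\ast\oplus\Lambda^2V_x^\ast
\]
is a sum of irreducible representations of dimensions $7,7,7,14$. So the map $\omega\mapsto(Y_i\,\omega)_i$ is injective on $W$. By \eqref{eq:Curvature} the corresponding curvature operators $Y_i^\epsilon$ of $g_\epsilon$ at $x$ converge to $Y_i$. Injectivity is an open condition, so after decreasing $\epsilon_0$ no non-zero element of $W$ is annihilated by all the $Y_i^\epsilon$.

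Lift $g_\epsilon$, $\xi$ and $x$ to the universal cover $\widetilde M$. We have shown that $\widetilde M$ has no non-zero parallel $2$-form, and that a parallel $1$-form $\gamma$ with $\gamma(\xi)=0$ at $x$ is zero. Suppose there is a parallel $1$-form $\gamma\neq0$. It is then unique up to scale, so every isometry of $\widetilde M$ maps it to $\pm\gamma$. In particular the flow of $\xi$ preserves it, and
\[
d\big(\gamma(\xi)\big)=\mathcal L_\xi\gamma-\xi\lrcorner\,d\gamma=0.
\]
We may therefore normalise $\gamma(\xi)\equiv1$. Deck transformations preserve $\xi$, so they preserve $\gamma$. Thus $\gamma$ descends to a closed connection on $M$, and $F=d(\theta-\gamma)$ is exact on $B$. This is a contradiction.

By Bryant's criterion $\widetilde M$ has holonomy $\spins$. The holonomy group of $M$ contains that of $\widetilde M$ and preserves $\Phi_\epsilon$, so it is $\spins$ as well.
\end{proof}

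\begin{remark*}
A hypothesis is needed in (iv). If $M=B\times S^1$ with its trivial connection, we may take $\beta=0$, and the construction returns the product metric.
\end{remark*}

\begin{remark*}
In \cite{Foscolo} the metrics are compared with $g_0+\epsilon^2\theta_0^2$ for a connection satisfying $d\theta_0\wedge\psi_0=0$, which has to be constructed beforehand. Part (i) covers this comparison, since it allows every connection. Although we do not need it, such a connection also emerges from our solution.

Indeed $\sigma=\epsilon\,\mathcal S\beta+O(\epsilon^2)$, so $f/\epsilon$ and $\eta/\epsilon$ have limits $f_1$ and $\eta_1$ in $C^{1,\alpha}_{\delta-1}$. Put $\theta_0=\theta+\eta_1$. Since $\varphi=\varphi_0+\rho$ is closed, $d\Theta(\varphi)$ has no component of type $7$ \cite[Proposition 1]{Bryant:Remarks}. Take the type-$7$ component of the equation
\[
d\big((1+f)\Theta(\varphi)\big)+d(\epsilon\theta+\eta)\wedge\varphi=0,
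\]
divide by $\epsilon$ and let $\epsilon\to0$. As in \cite[\S 3.2]{Foscolo}, the result is the monopole equation $\frac32\hs df_1+d\theta_0\wedge\psi_0=0$. So $f_1$ is harmonic. It decays, hence vanishes by the maximum principle, and $d\theta_0\wedge\psi_0=0$.
\end{remark*}

\end{document}
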